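\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\CA}{C_{\mathrm A}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\step}[1]{\par\vskip1mm\textbf{#1}}

\title[Pointwise Hardy inequalities and the visible boundary]{Self-improvement of weighted pointwise Hardy inequalities and the visible boundary}
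\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a weighted pointwise $p$-Hardy inequality on an open subset of a metric measure space improves both in the exponent and in the weight. The weight only has to be doubling, and to support a $p$-Poincar\'e inequality, on balls well inside the set. The improvement in the weight requires no Poincar\'e inequality. We also determine the exact range of validity of these inequalities in terms of John paths. In $\R^n$ it follows that the visible boundary condition of Koskela and Lehrb\"ack is necessary, as well as sufficient, for the pointwise $(p,\beta)$-Hardy inequality, for all $1<p<\infty$ and $\beta\in\R$.
\end{abstract}

\maketitle

\section{Introduction}

Like Poincar\'e inequalities and uniform fatness, the pointwise Hardy inequalities of Haj\l asz \cite{Ha} and Kinnunen and Martio \cite{KM} are open-ended in the exponent; see \cite{EV,KZ,KLT,Lewis}. We study their weighted form
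\begin{equation}\label{e.intro}
|u(x)|\le \CH\,\delta(x)\sup_{0<r<\kappa\delta(x)}
\biggl(\frac1{w(B(x,r))}\int_{B(x,r)}g^pw\,d\mu\biggr)^{1/p},\qquad x\in\Omega.
\end{equation}
The set $\Omega$ is open in a quasiconvex doubling metric measure space $X$, the Lipschitz function $u$ vanishes outside $\Omega$ and has a bounded upper gradient $g$, and $\delta(x)=d(x,X\setminus\Omega)$. Eriksson-Bique, Lehrb\"ack and V\"ah\"akangas \cite[Theorem 7.4]{ELV} proved that \eqref{e.intro} implies the same inequality with some exponent $q<p$, under two assumptions. The weight $w$ has to be semilocally doubling, which is a condition also on balls that cross $\partial\Omega$, and it has to satisfy a local Poincar\'e inequality with an exponent $p_0<p$.

Theorem~\ref{t.main}, the main result of this paper, has weaker assumptions and a stronger conclusion. Doubling is required only for balls $B(x,r)$ with $r\le\delta(x)/2$, so that $w$ need not even be integrable up to the boundary. In this generality we normalize the averages in \eqref{e.intro} differently, in a way that makes no difference for the weights of \cite{ELV}. For $1<p<\infty$ we find $\eta\ge c_0\CH^{-p/(p-1)}$ such that the inequality persists for the weights $w\delta^\beta$ with $\beta\le\eta$. No Poincar\'e inequality is used here. If $w$ satisfies the local Poincar\'e inequality with the exponent $p$ itself, then the exponent can be lowered at the same time. The order of $\eta$ is sharp, and Poincar\'e inequalities with all exponents larger than $p$ would not suffice for lowering the exponent.

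We also determine how far the improvement extends. To $\Omega$ and $w$ we attach a number $t_*(\Omega,w)$, a codimension of the part of the boundary that can be reached by John paths. By Theorem~\ref{t.char}, under the local doubling and $p$-Poincar\'e assumptions, the pointwise $p$-Hardy inequality holds for the weight $w\delta^\beta$ if and only if
\[
p-\beta>t_*(\Omega,w).
\]

To our knowledge this characterization is new already for powers of the distance in $\R^n$. Koskela and Lehrb\"ack \cite{KL} proved the pointwise $(p,\beta)$-Hardy inequality when the visible boundary has uniformly large $s$-dimensional Hausdorff content for some $s>n-p+\beta$; a metric version is in \cite{L14}. In the other direction, Lehrb\"ack \cite{L09} obtained a necessary content bound without visibility. Azzam \cite{Az}, extending \cite{KNN}, showed that visibility is automatic in dimensions below $n-1$, and thereby characterized the inequality for $\beta<p-1$. See \cite{EGKS1,EGKS2,GK} for estimates of visible boundaries in metric spaces. For $\beta\ge p-1$ the size of the boundary alone is not sufficient, by the examples in \cite{KL}. Theorem~\ref{t.euclid} gives the converse of the theorem of Koskela and Lehrb\"ack for every $\beta\in\R$. It also removes the restriction $\beta\ge0$ from \cite[Theorem 8.4]{ELV}. For integral Hardy inequalities, stability under changes of the exponent and the weight is known from \cite{EK,KoZ,L08}.

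As in \cite{EB,ELV,EV}, we test the inequality with infima of curve integrals, and we gain smallness by averaging over many levels of a maximal function, an idea that goes back to Keith and Zhong \cite{KZ}. In \cite{ELV,EV} the parts of a curve where the maximal function is large are then replaced with the help of the Poincar\'e inequality. The new point here is to tie the levels to the distance from the boundary. This lets us stop the curve at a point where $\delta$ times the maximal function has dropped by one half, and start again from there. No part of the curve has to be replaced, and the result is a John path.

Sections~\ref{s.notation} and~\ref{s.weights} contain the definitions and the estimates for weights that we need. In Section~\ref{s.poincare} we adapt the argument of \cite{EB} to show that $p$-Poincar\'e weights self-improve, as was suggested in \cite[Section 6]{ELV}. The codimension $t_*$ is introduced in Section~\ref{s.barriers}, and the John paths are constructed in Section~\ref{s.john}. The main results and their sharpness are in Section~\ref{s.main}. Integral inequalities and the Euclidean case are treated in Section~\ref{s.appl}.

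\section{Notation and auxiliary results}\label{s.notation}

Our assumptions on the space are those of \cite{ELV}. Thus $(X,d)$ is a metric space, and $\mu$ is a Borel regular measure with $0<\mu(2B)\le D\mu(B)<\infty$ for all open balls $B=B(x,r)$, where $\lambda B=B(x,\lambda r)$. The space is quasiconvex: any $x,y\in X$ are joined by a curve of length at most $C_{\mathrm{QC}}d(x,y)$. Curves are compact, rectifiable and parametrized by arc length. Completeness of $X$ is not assumed.

We use the $5r$-covering lemma \cite[Lemma 1.7]{BB} and the following consequence of doubling: an $r$-separated subset of a ball of radius $Ar$ has at most $N(D,A)$ points. We write $p'=p/(p-1)$. The letter $C$ denotes constants that are independent of the points, radii and functions under consideration, and $\simeq$ means comparability with such constants.

Throughout, $\Omega\subsetneq X$ is a nonempty open set, and
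\[
\delta(x)=d(x,X\setminus\Omega),\qquad B_x=B(x,\delta(x)/2),\qquad
A_\rho=\{y\in\Omega\mid \rho<\delta(y)\le2\rho\}.
\]
The Lipschitz functions on $X$ that vanish outside $\Omega$ form the class $\Lip_0(\Omega)$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever a curve $\gamma$ joins $x$ to $y$. The next facts are standard.

\begin{lemma}\label{l.basic}
\begin{enumerate}[\upshape(a)]
\item Let $h\ge0$ be a bounded Borel function on $X$ and let $\emptyset\ne E\subset X$. Put $u(z)=\inf_\gamma\int_\gamma h\,ds$, where $\gamma$ ranges over the curves from $z$ to $E$. Then $u$ is Lipschitz, $u=0$ in $E$, and $h$ is an upper gradient of $u$.
\item If $g$ is an upper gradient of a continuous function $u$ and $0\le a<b\le\infty$, then $g\one_{\{a<|u|<b\}}$ is an upper gradient of $v=\min\{\max\{|u|,a\},b\}$.
\end{enumerate}
\end{lemma}

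\begin{proof}
Concatenating curves gives $u(y)\le u(z)+\int_\sigma h\,ds$ for every curve $\sigma$ from $y$ to $z$. With quasiconvexity this proves (a). For (b), suppose that $v$ has values $v_1<v_2$ at the ends of a curve. By continuity there is a subcurve such that $|u|$ equals $v_1$ and $v_2$ at its ends and lies strictly between these values elsewhere on it. Apply the upper gradient inequality to this subcurve.
\end{proof}

\section{Whitney doubling weights and maximal functions}\label{s.weights}

For a Borel function $w\ge0$ on $\Omega$ we write $dw=w\,d\mu$ and $w(E)=\int_Edw$.

\begin{definition}
We call $w$ a \emph{Whitney doubling weight} for $\Omega$ if there is $D_w\ge1$ such that
\[
0<w(B(x,r))\le D_w\,w(B(x,r/2))<\infty\qquad\text{for all }x\in\Omega\text{ and }0<r\le\delta(x)/2.
\]
\end{definition}

From now on $w$ always denotes such a weight. Since $\delta\simeq\delta(x)$ in $B_x$, the weight $w_\beta=w\delta^\beta$ is also Whitney doubling, for every $\beta\in\R$. If $d(y,z)\le\delta(z)/4$, then $\frac14B_y\subset B_z$ and $\frac14B_z\subset B_y$. Hence
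\begin{equation}\label{e.neighbours}
D_w^{-2}w(B_z)\le w(B_y)\le D_w^2\,w(B_z)\qquad\text{if }d(y,z)\le\delta(z)/4.
\end{equation}

For $1\le p<\infty$, $\kappa>1$, $x\in\Omega$ and a Borel function $g\ge0$, let
\[
\cN_{p,w,\kappa}g(x)=\sup_{0<r<\kappa\delta(x)}
\biggl(\frac1{w(B(x,r)\cap B_x)}\int_{B(x,r)\cap\Omega}g^p\,dw\biggr)^{1/p}.
\]
This operator is sublinear. The integral and the denominator are lower semicontinuous in $x$ and left continuous in $r$. Thus rational radii suffice, and $\cN_{p,w,\kappa}g$ is a Borel function. From the definition we have
\begin{equation}\label{e.large}
\frac1{w(B_x)}\int_{B(x,\kappa\delta(x))\cap\Omega}g^p\,dw\le\bigl(\cN_{p,w,\kappa}g(x)\bigr)^p,
\qquad\text{with equality if $g=0$ in $B_x$,}
\end{equation}
and
\begin{equation}\label{e.shift}
\cN_{p,w_\beta,\kappa}g(x)\simeq\delta(x)^{-\beta/p}\cN_{p,w,\kappa}(g\delta^{\beta/p})(x).
\end{equation}

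\begin{definition}\label{d.hardy}
Let $1\le p<\infty$. The \emph{pointwise $(p,w)$-Hardy inequality} holds in $\Omega$, with constants $\CH\ge1$ and $\kappa>1$, if
\[
|u(x)|\le\CH\,\delta(x)\,\cN_{p,w,\kappa}g(x)
\]
whenever $x\in\Omega$, $u\in\Lip_0(\Omega)$ and $g$ is a bounded upper gradient of $u$.
\end{definition}

\begin{remark}\label{r.same}
A semilocally doubling weight in the sense of \cite{ELV} is defined on $X$ and, for each $\kappa>0$, is uniformly doubling on the balls $B(x,r)$ with $x\in\Omega$ and $r\le\kappa\delta(x)$. Such a weight is Whitney doubling, and $w(B(x,r)\cap B_x)\simeq w(B(x,r))$ for these balls. Moreover, if $u\in\Lip_0(\Omega)$, then $g\one_\Omega$ is an upper gradient of $|u|$ by Lemma~\ref{l.basic}(b). For these weights Definition~\ref{d.hardy} is therefore equivalent to \eqref{e.intro}, which is the definition used in \cite{ELV}.
\end{remark}

We need a weak type estimate for $\cN_{p,w,\kappa}$ only on one layer $A_\rho$ at a time. This is why doubling near the boundary can be dispensed with.

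\begin{lemma}\label{l.layer}
Let $1\le p<\infty$ and $K>1$. There is $C_1=C_1(D,D_w,K)\ge1$ such that
\[
w\bigl(\{y\in A_\rho\mid\cN_{p,w,K}g(y)>s\}\bigr)\le\frac{C_1}{s^p}\int_\Omega g^p\,dw
\]
for all $\rho,s>0$ and all Borel functions $g\ge0$.
\end{lemma}

\begin{proof}
Denote the set on the left by $E$. For each $y\in E$ there is $0<r_y<2K\rho$ such that, with $r_y'=\min\{r_y,\rho/10\}$,
\[
w(B(y,r_y'))\le s^{-p}\int_{B(y,r_y)\cap\Omega}g^p\,dw.
\]
Choose a countable set $Y\subset E$ such that the balls $B(y,r_y')$, $y\in Y$, are disjoint and the balls $B(y,5r_y')$ cover $E$. Since $5r_y'\le\delta(y)/2$,
\[
w(E)\le D_w^3s^{-p}\sum_{y\in Y}\int_{B(y,r_y)\cap\Omega}g^p\,dw.
\]
The balls in this sum with $r_y\le\rho/10$ are disjoint. The others have $\rho/10$-separated centers and radii less than $2K\rho$, so their overlap is at most $N(D,20K)$.
\end{proof}

\begin{lemma}\label{l.component}
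Let $0<a<1<\Lambda$ and $x\in\Omega$. Let $U$ consist of the points that can be joined to $x$ by a curve in $\{y\in B(x,\Lambda\delta(x))\mid\delta(y)>a\delta(x)\}$. Then $U$ is open and $w(U)\le C_2w(B_x)$, where $C_2=C_2(D,D_w,a,\Lambda)\ge1$.
\end{lemma}

\begin{proof}
The set $U$ is connected, and it is open by quasiconvexity. Put $r=a\delta(x)/10$ and let $P$ be a maximal $r$-separated subset of $U$ that contains $x$. It has at most $N=N(D,10\Lambda/a)$ points, and the balls $B(z,r)\subset B_z$, $z\in P$, cover $U$. By connectedness, each $z\in P$ is linked to $x$ by a chain of at most $N$ points of $P$ with consecutive distances less than $2r$. Now \eqref{e.neighbours} gives $w(B_z)\le D_w^{2N}w(B_x)$, and we can take $C_2=ND_w^{2N}$.
\end{proof}

\section{Local Poincar\'e inequalities and their self-improvement}\label{s.poincare}

For $x\in\Omega$ and $0<\rho\le\delta(x)/2$, let
\[
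M_q^\rho g(x)=\sup_{0<r<\rho}\biggl(\frac1{w(B(x,r))}\int_{B(x,r)}g^q\,dw\biggr)^{1/q}.
\]
This function is lower semicontinuous in $x$, because $B(x,r-2\eps)\subset B(y,r-\eps)\subset B(x,r)$ when $d(x,y)<\eps<r/2$. The following class was introduced in \cite[Definition 4.1]{ELV}.

\begin{definition}\label{d.poincare}
Let $1\le p<\infty$. The weight $w$ is a \emph{$p$-Poincar\'e weight} for $\Omega$ if there are $\CA>0$, $\nu>C_{\mathrm{QC}}$ and $\kappa>1$ with the following property. If $g\ge0$ is bounded and lower semicontinuous on $X$, and if $0<d(x,y)<\delta(x)/(3\kappa)$, then
\[
\inf_\gamma\int_\gamma g\,ds\le\CA\,d(x,y)\bigl(M_p^{\kappa d(x,y)}g(x)+M_p^{\kappa d(x,y)}g(y)\bigr),
\]
where $\gamma$ ranges over the curves from $x$ to $y$ of length at most $\nu d(x,y)$.
\end{definition}

The property passes to larger exponents by H\"older's inequality. It also passes from $w$ to every $w_\beta$, since all the balls involved lie in $B_x$ or $B_y$. The next lemma is a local form of \cite[Lemma 3.4]{ELV}.

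\begin{lemma}\label{l.local}
Let $1\le q<\infty$, $x\in\Omega$, $0<\rho\le\delta(x)/12$ and $s>0$. For a bounded Borel function $g\ge0$, put $E=\{z\in B(x,\rho)\mid M_q^\rho g(z)>s\}$. Then
\begin{align}
w(E)&\le D_w^3s^{-q}\int_{B(x,2\rho)}g^q\,dw,\label{e.weak}\\
\frac{w(E\cap B(x,r))}{w(B(x,r))}&\le D_w^4s^{-q}\bigl(M_q^{2\rho}g(x)\bigr)^q\qquad\text{for }0<r<\rho.\label{e.maxmax}
\end{align}
\end{lemma}

\begin{proof}
For $z\in E$ choose $r_z<\rho$ such that the $w$-average of $g^q$ over $B(z,r_z)$ exceeds $s^q$. As $5r_z\le\delta(z)/2$, the $5r$-covering lemma gives \eqref{e.weak}. If $r_z\le r$ for all $z\in E\cap B(x,r)$, the same argument bounds $w(E\cap B(x,r))$ by $D_w^3s^{-q}\int_{B(x,2r)}g^q\,dw$, and \eqref{e.maxmax} follows. Otherwise $r_z>r$ for some $z\in E\cap B(x,r)$. Then $B(z,r_z)\subset B(x,2r_z)\subset B(z,3r_z)$, so $s^q<D_w^2(M_q^{2\rho}g(x))^q$ and the right-hand side of \eqref{e.maxmax} exceeds one.
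\end{proof}

We now prove a version of the Keith--Zhong theorem \cite{KZ}. Other local versions are in \cite{BBlocal}. The proof follows the method of Eriksson-Bique \cite{EB}, and we include it because we need the statement for Definition~\ref{d.poincare} and without completeness.

\begin{theorem}\label{t.KZ}
Let $1<p<\infty$ and let $w$ be a Whitney doubling $p$-Poincar\'e weight for $\Omega$. Then $w$ is a $q$-Poincar\'e weight for $\Omega$ for some $q\in(1,p)$ that depends only on $p$, $D_w$ and $\CA$.
\end{theorem}

\begin{proof}
Put $k=\lceil(18\CA D_w^4)^{p'}\rceil$, $q=\max\{p-1/k,(p+1)/2\}$ and $\Lambda=\kappa+\nu+1$. Call a pair $(x,y)$ admissible if $0<d(x,y)<\delta(x)/(15\Lambda)$, and for such a pair let
\[
T_g(x,y)=\max\bigl\{M_q^{2\Lambda d(x,y)}g(x),\,M_q^{2\Lambda d(x,y)}g(y)\bigr\}.
\]

\step{Step 1: An estimate for Lipschitz functions.}
Let $u$ be Lipschitz, and let $g$ be a bounded lower semicontinuous upper gradient of $u$ with $\inf g>0$. The number
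\[
S=\sup_{(x,y)\text{ admissible}}\frac{|u(x)-u(y)|}{d(x,y)T_g(x,y)}
\]
is finite. We claim that $S\le S_0:=2^{k+1}\nu$.

Fix an admissible pair and write $r=d(x,y)$, $\rho=\Lambda r$ and $\tau=T_g(x,y)$. The sets
\[
E_i=\{z\in B(x,\rho)\mid M_q^\rho g(z)>2^i\tau\},\qquad i=1,\dots,k,
\]
are open and nested, and they contain neither $x$ nor $y$. The function $h=\sum_i2^i\one_{E_i}$ is lower semicontinuous, and $h^p\le2^p\sum_i2^{ip}\one_{E_i}$. By \eqref{e.maxmax}, applied at $z\in\{x,y\}$,
\[
\bigl(M_p^{\kappa r}h(z)\bigr)^p\le2^pD_w^4\sum_{i=1}^k2^{i(p-q)}\le2^{p+1}D_w^4k.
\]
Hence there is a curve $\gamma$ from $x$ to $y$ with $\len(\gamma)\le\nu r$ and
\[
\int_\gamma h\,ds\le9\CA D_w^4k^{1/p}r\le kr/2.
\]
This curve lies in $B(x,\rho)$, and for some $i$ the open set $O=\gamma^{-1}(E_i)$ has measure at most $2^{-i-1}r$.

Let $(a_j,b_j)$ be the components of $O$, and put $x_j=\gamma(a_j)$ and $y_j=\gamma(b_j)$. These points are not in $E_i$, and we have $d(x_j,y_j)\le r/4$ and $\delta(x_j)\ge\delta(x)/2$. Thus either $x_j=y_j$, or the pair is admissible and $T_g(x_j,y_j)\le2^i\tau$. In both cases
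\[
|u(x_j)-u(y_j)|\le2^iS\tau(b_j-a_j).
\]
In $B(x,\rho)\setminus E_i$ lower semicontinuity gives $g\le M_q^\rho g\le2^k\tau$. So the derivative of the Lipschitz function $u\circ\gamma$ is at most $2^k\tau$ in absolute value almost everywhere outside $O$. Integrating it, we obtain
\[
|u(x)-u(y)|\le2^k\tau\nu r+\sum_j|u(x_j)-u(y_j)|\le(2^k\nu+S/2)\tau r.
\]
Therefore $S\le2^k\nu+S/2$, as claimed.

\step{Step 2: Return to curves.}
Let $g\ge0$ be bounded and lower semicontinuous, let $(x,y)$ be admissible, and let $\tau>T_g(x,y)$. Apply Step~1 to the function of Lemma~\ref{l.basic}(a), with $E=\{y\}$ and upper gradient $g+\tau$. As $T_{g+\tau}(x,y)<2\tau$, there is a curve $\gamma$ from $x$ to $y$ with
\[
\int_\gamma g\,ds+\tau\len(\gamma)<2S_0\tau\,d(x,y).
\]
Letting $\tau$ decrease to $T_g(x,y)$, we see that Definition~\ref{d.poincare} holds with $q$, $2S_0$, $2S_0$ and $5\Lambda$ in place of $p$, $\CA$, $\nu$ and $\kappa$.
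\end{proof}

We write $u_B$ for the $w$-average of $u$ over $B$.

\begin{lemma}\label{l.poincare}
Let $1<q<\infty$, let $w$ be a Whitney doubling $q$-Poincar\'e weight with constant $\kappa$, and put $\lambda=12\kappa$. If $u$ is Lipschitz, $g$ is a bounded upper gradient of $u$, and $B=B(x,r)$ with $r\le\delta(x)/(2\lambda)$, then
\[
\frac1{w(B)}\int_B|u-u_B|\,dw\le Cr\biggl(\frac1{w(\lambda B)}\int_{\lambda B}g^q\,dw\biggr)^{1/q}.
\]
\end{lemma}

\begin{proof}
A finite Borel measure on a metric space is outer regular. Hence $g$ can be approximated in $L^q(\lambda B;dw)$ by bounded lower semicontinuous majorants, and we may assume that $g$ is lower semicontinuous. With $\rho=2\kappa r\le\delta(x)/12$, Definition~\ref{d.poincare} gives
\[
|u(y)-u(z)|\le2\CA r\bigl(M_q^\rho g(y)+M_q^\rho g(z)\bigr),\qquad y,z\in B.
\]
Let $m^q=w(B)^{-1}\int_{\lambda B}g^q\,dw$. By \eqref{e.weak}, the $w$-average of $M_q^\rho g$ over $B$ is at most
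\[
\int_0^\infty\min\{1,D_w^3m^qs^{-q}\}\,ds\le Cm.
\]
It remains to average over $y$ and $z$ and to use $w(\lambda B)\le Cw(B)$.
\end{proof}

\section{John paths and the visible codimension}\label{s.barriers}

Let $c\ge1$. A \emph{$c$-John path from $x\in\Omega$} is a path $\gamma\colon[0,\ell)\to\Omega$ of finite length $\ell>0$, parametrized by arc length, such that $\gamma(0)=x$ and
\[
(\ell-s)/c\le\delta(\gamma(s))\le\ell-s\qquad\text{for }0\le s<\ell.
\]
In particular $\ell\le c\delta(x)$. So every point $z$ of the path satisfies $d(x,z)<c\delta(x)$ and $\delta(z)\le c\delta(x)$. The weight gives no useful measure to balls centered on $\partial\Omega$, and we therefore measure the family of John paths by the cost of blocking it inside $\Omega$.

\begin{definition}\label{d.V}
A countable, possibly empty, set $Z\subset\Omega$ is a \emph{$c$-barrier for $x$} if every $c$-John path from $x$ meets $\bigcup_{z\in Z}\frac18B_z$. Let $t\in\R$. The weight $w$ satisfies \emph{condition $(V_t)$} if there are $c\ge1$ and $b>0$ such that
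\[
\sum_{z\in Z}\frac{w(B_z)}{\delta(z)^t}\ge b\,\frac{w(B_x)}{\delta(x)^t}
\]
for every $x\in\Omega$ and every $c$-barrier $Z$ for $x$. The \emph{visible codimension} $t_*(\Omega,w)$ is the infimum of all such $t$, with $\inf\emptyset=\infty$.
\end{definition}

Since $w_\beta(B_z)\simeq\delta(z)^\beta w(B_z)$,
\begin{equation}\label{e.Vshift}
w\text{ satisfies }(V_t)\quad\Longleftrightarrow\quad w_\beta\text{ satisfies }(V_{t+\beta}).
\end{equation}

If $X$ is complete, every John path converges to a point of $\partial\Omega$. The endpoints of the $c$-John paths from $x$ form the \emph{visible boundary} $v_x(c)$; compare \cite{Az,KL}. The Hausdorff content of codimension $t$ is
\[
\widetilde\cH^t_R(E)=\inf\Bigl\{\sum_i\mu(B(\xi_i,r_i))r_i^{-t}\Bigm|E\subset\bigcup_iB(\xi_i,r_i),\ 0<r_i\le R\Bigr\}.
\]
For $w=1$, condition $(V_t)$ is the usual density condition for the visible boundary.

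\begin{lemma}\label{l.content}
Let $X$ be complete. The weight $w=1$ satisfies $(V_t)$ if and only if there are $c\ge1$ and $b>0$ such that
\begin{equation}\label{e.content}
\widetilde\cH^t_{\delta(x)}(v_x(c))\ge b\,\mu(B_x)\delta(x)^{-t}\qquad\text{for every }x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let the balls $B(\xi_i,r_i)$, with $r_i\le\delta(x)$, cover $v_x(c)$. By continuity of $\delta$, a $c$-John path from $x$ that ends in $B(\xi_i,r_i)$ meets the set
\[
\{z\in B(\xi_i,(c+1)r_i)\mid\delta(z)=r_i\}.
\]
Let $Z_i$ be a maximal $r_i/16$-separated subset of this set. Then $\bigcup_iZ_i$ is a $c$-barrier for $x$. We have $\#Z_i\le C$ and $\mu(B_z)\le C\mu(B(\xi_i,r_i))$ for $z\in Z_i$. Thus $(V_t)$ implies \eqref{e.content}.

Conversely, let $Z$ be a $c$-barrier for $x$. We may assume that each $\frac18B_z$, $z\in Z$, meets a $c$-John path from $x$, and then $\delta(z)\le2c\delta(x)$. Every such path ends in $B(z,2c\delta(z))$, so these balls cover $v_x(c)$. Each of them is covered by at most $C$ balls of radius $\delta(z)/(2c)\le\delta(x)$ and measure at most $C\mu(B_z)$. Thus \eqref{e.content} implies $(V_t)$.
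\end{proof}

The sufficiency of $(V_t)$ for Hardy inequalities is proved by the chaining argument of Lehrb\"ack \cite[Lemma 3.1]{L14}, which builds on \cite{HK,KL}.

\begin{lemma}\label{l.sufficient}
Let $1<q<\infty$, and let $w$ be a Whitney doubling $q$-Poincar\'e weight that satisfies $(V_t)$ for some $t<q$. Then the pointwise $(q,w)$-Hardy inequality holds in $\Omega$.
\end{lemma}

\begin{proof}
Let $c$ be as in $(V_t)$ and $\lambda$ as in Lemma~\ref{l.poincare}. Fix $u\in\Lip_0(\Omega)$, a bounded upper gradient $g$ of $u$, and $x\in\Omega$. Write $R=\delta(x)$ and
\[
\bar u(z)=u_{B(z,\delta(z)/(4\lambda))},\qquad
\bar g(z)=\biggl(\frac1{w(B_z)}\int_{B_z}g^q\,dw\biggr)^{1/q}.
\]
Applying Lemma~\ref{l.poincare} to the balls $B(x,2^{-i}R/(4\lambda))$, $i\ge0$, and summing gives
\begin{equation}\label{e.telescope}
|u(x)-\bar u(x)|\le CR\,M_q^{R/2}g(x).
\end{equation}
The same lemma gives
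\begin{equation}\label{e.link}
|\bar u(z)-\bar u(z')|\le C\delta(z)\bar g(z)\qquad\text{if }d(z,z')\le\delta(z)/(8\lambda).
\end{equation}
Indeed, both averaging balls lie in $B(z,\delta(z)/(2\lambda))$, and by \eqref{e.neighbours} their measures are comparable to $w(B_z)$. In view of \eqref{e.large} and \eqref{e.telescope}, it suffices to prove that
\begin{equation}\label{e.average}
|\bar u(x)|^q\le\frac{CR^q}{w(B_x)}\int_{B(x,2cR)\cap\Omega}g^q\,dw.
\end{equation}

Let $\gamma\colon[0,\ell)\to\Omega$ be a $c$-John path from $x$. Put $\theta=1-1/(8\lambda c)$ and $z_j=\gamma(\ell-\theta^j\ell)$ for $j\ge0$. Then $d(z_j,z_{j+1})\le\delta(z_j)/(8\lambda)$ and $\delta(z_j)\le c\theta^jR$. Since $u\in\Lip_0(\Omega)$, we have $\bar u(z_j)\to0$. Therefore
\[
|\bar u(x)|\le C\sum_j\delta(z_j)\bar g(z_j),\qquad\text{while}\qquad
\sum_j\bigl(\delta(z_j)/R\bigr)^{1-t/q}\le C.
\]
Comparing the two series, we find a point $z=z_j$ with $|\bar u(x)|(\delta(z)/R)^{1-t/q}\le C\delta(z)\bar g(z)$. That is,
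\begin{equation}\label{e.good}
|\bar u(x)|^q\frac{w(B_z)}{\delta(z)^t}\le C_3R^{q-t}\int_{B_z}g^q\,dw,
\end{equation}
where $C_3$ is independent of $x$, $u$, $g$ and $\gamma$.

Consider all points $z$ that satisfy \eqref{e.good} and lie on some $c$-John path from $x$. The $5r$-covering lemma selects among them a $c$-barrier $Z$ for $x$ such that the balls $\frac1{40}B_z$, $z\in Z$, are disjoint. The balls $B_z$, $z\in Z$, lie in $B(x,2cR)\cap\Omega$. They have bounded overlap, since the centers of those containing a point $y$ form a $\delta(y)/120$-separated subset of $B(y,\delta(y))$. Summing \eqref{e.good} over $Z$ and using $(V_t)$ proves \eqref{e.average}.
\end{proof}

\section{Self-improvement along John paths}\label{s.john}

In this section $1<p<\infty$, the weight $w$ is Whitney doubling, and the pointwise $(p,w)$-Hardy inequality holds in $\Omega$ with constants $\CH$ and $\kappa$. No Poincar\'e inequality is assumed. With $C_1=C_1(D,D_w,K)$ from Lemma~\ref{l.layer}, we fix
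\begin{equation}\label{e.parameters}
K=\kappa+2,\qquad k=\bigl\lceil(16C_1^{1/p}\CH)^{p'}\bigr\rceil,\qquad
a=\frac{2^{-k}}K,\qquad\eps=\frac1{2(k+\log_2K)}.
\end{equation}
Note that $0<\eps<1$ and $a^{-\eps}=\sqrt2$. Let $\cG$ be the class of Borel functions $g\colon\Omega\to[0,\infty)$ that are bounded on each layer $A_\rho$. The next lemma is the main step of the paper.

\begin{lemma}\label{l.key}
There is $L\ge1$ with the following property. Let $g\in\cG$, $x\in\Omega$ and $0<\tau<\infty$ satisfy $\cN_{p,w,K}g(x)\le\tau$. Then there is a curve $\sigma$ from $x$ to a point $y\in\Omega$ such that
\begin{gather}
\len(\sigma)\le L\delta(x),\qquad\delta\ge a\delta(x)\text{ on }\sigma,\qquad
\int_\sigma g\,ds\le4\CH\tau\delta(x),\label{e.curve}\\
\delta(y)\le\tfrac12\delta(x),\qquad\delta(y)\,\cN_{p,w,K}g(y)\le\tfrac12\tau\delta(x).\label{e.drop}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity we may take $\tau=1$. Write $R=\delta(x)$ and $B^*=B(x,(\kappa+1)R)$.

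\step{Step 1: The points where \eqref{e.drop} fails.}
For $j=1,\dots,k$, let $\rho_j=2^{-j}R/K$ and
\[
E_j=\{y\in B^*\cap A_{\rho_j}\mid\delta(y)\,\cN_{p,w,K}g(y)>R/2\}.
\]
The layers $A_{\rho_j}$ are disjoint, and $aR<\delta\le R/K<R/2$ in each of them. If $y\in E_j$, then $B(y,K\delta(y))\subset B(x,KR)$, and hence
\[
\cN_{p,w,K}(g\one_{B(x,KR)})(y)=\cN_{p,w,K}g(y)>\frac R{4\rho_j}.
\]
Lemma~\ref{l.layer} and \eqref{e.large} yield
\[
w(E_j)\le C_1\Bigl(\frac{4\rho_j}R\Bigr)^p\int_{B(x,KR)\cap\Omega}g^p\,dw
\le C_1\Bigl(\frac{4\rho_j}R\Bigr)^pw(B_x).
\]
The function $f=\sum_{j=1}^k(R/\rho_j)\one_{E_j}$ thus satisfies $\int_\Omega f^p\,dw\le4^pC_1k\,w(B_x)$. It vanishes in $B_x$, so \eqref{e.large} gives
\[
\cN_{p,w,\kappa}f(x)\le m:=4(C_1k)^{1/p}.
\]
By the choice of $k$ we have $4\CH m\le k$.

\step{Step 2: A curve to the boundary.}
Let $U$ and $C_2$ be given by Lemma~\ref{l.component} with $\Lambda=\kappa+1$. Define a bounded Borel function on $X$ by
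\[
h=g\one_U+\frac fm+C_2^{-1/p}\one_U+4\CH\one_{X\setminus B(x,\kappa R)}.
\]
Each of the first three terms contributes at most one to $\cN_{p,w,\kappa}h(x)$, and the last contributes nothing. Apply the Hardy inequality to the function of Lemma~\ref{l.basic}(a) with $E=X\setminus\Omega$. Its value at $x$ is at most $3\CH R$, so there is a curve $\gamma$ from $x$ to $X\setminus\Omega$ with
\[
\int_\gamma h\,ds<4\CH R.
\]
This curve has length less than $R$ outside $B(x,\kappa R)$, and hence it stays in $B^*$. Let $\gamma_0$ be its part up to the first point where $\delta=aR$. Apart from this endpoint, $\gamma_0$ lies in $U$. With $L=4\CH C_2^{1/p}$, it follows that
\begin{equation}\label{e.gamma0}
\len(\gamma_0)\le LR,\qquad\int_{\gamma_0}g\,ds\le4\CH R,\qquad
\int_{\gamma_0}f\,ds<4\CH mR\le kR.
\end{equation}

\step{Step 3: Stopping the curve.}
The function $\delta\circ\gamma_0$ is $1$-Lipschitz and runs from $R$ to $aR$. So $\gamma_0$ has length at least $\rho_j$ in $A_{\rho_j}$, for each $j=1,\dots,k$. If all its points in these layers belonged to $\bigcup_jE_j$, then $\int_{\gamma_0}f\,ds\ge kR$, contrary to \eqref{e.gamma0}. Hence $\gamma_0$ contains a point $y\in(B^*\cap A_{\rho_j})\setminus E_j$ for some $j$. This point satisfies \eqref{e.drop}, and the part $\sigma$ of $\gamma_0$ from $x$ to $y$ satisfies \eqref{e.curve}.
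\end{proof}

\begin{theorem}\label{t.john}
There is $c\ge1$, depending only on $p$, $\kappa$, $\CH$, $D$ and $D_w$, with the following property. If $g\in\cG$, $x\in\Omega$ and $0<\tau<\infty$ satisfy $\cN_{p,w,K}g(x)\le\tau$, then there is a $c$-John path $\gamma$ from $x$ such that
\begin{equation}\label{e.john}
\int_\gamma g\,\delta^{-\eps}\,ds\le20\,\CH\,\tau\,\delta(x)^{1-\eps}.
\end{equation}
\end{theorem}

\begin{proof}
Put $x_0=x$ and $R=\delta(x)$. Suppose that $x_j$ has been chosen so that
\[
\cN_{p,w,K}g(x_j)\le\tau_j:=2^{-j}\tau R/\delta(x_j).
\]
Lemma~\ref{l.key}, applied with $x_j$ and $\tau_j$, gives a curve $\sigma_j$ from $x_j$ to a point $x_{j+1}$. By \eqref{e.drop}, the displayed condition holds for $j+1$, and the construction continues. We have $a\delta(x_j)\le\delta(x_{j+1})\le\delta(x_j)/2$.

Let $\gamma\colon[0,\ell)\to\Omega$ be the concatenation of the curves $\sigma_j$. If $\gamma(s)$ belongs to the piece $\sigma_j$, then
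\[
\ell-s\le L\sum_{i\ge j}\delta(x_i)\le2L\delta(x_j)\le\frac{2L}a\,\delta(\gamma(s)).
\]
Also $\delta(\gamma(s))\le\ell-s$, because $\delta(x_i)\to0$. Thus $\gamma$ is a $c$-John path with $c=2L/a$.

On $\sigma_j$ we have $\delta\ge a^{j+1}R$, and so $\delta^{-\eps}\le2^{(j+1)/2}R^{-\eps}$. By \eqref{e.curve},
\[
\int_\gamma g\,\delta^{-\eps}\,ds\le4\CH\tau R^{1-\eps}\sum_{j=0}^\infty2^{(j+1)/2}2^{-j}
\le20\,\CH\tau R^{1-\eps}.\qedhere
\]
\end{proof}

\section{Pointwise $(p,w)$-Hardy inequalities}\label{s.main}

We can now prove the main theorem. By Remark~\ref{r.same}, the case $\beta=0$ of part (c) contains \cite[Theorem 7.4]{ELV}.

\begin{theorem}\label{t.main}
Let $1<p<\infty$, and let $w$ be a Whitney doubling weight for an open set $\Omega\subsetneq X$. Assume that the pointwise $(p,w)$-Hardy inequality holds in $\Omega$ with constants $\CH$ and $\kappa$. Then there is
\[
\eta\ge c_0\,\CH^{-p/(p-1)},\qquad c_0=c_0(p,\kappa,D,D_w)>0,
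\]
for which the following statements hold.
\begin{enumerate}[\upshape(a)]
\item The weight $w$ satisfies $(V_{p-\eta})$.
\item The pointwise $(p,w\delta^\beta)$-Hardy inequality holds in $\Omega$ for every $\beta\le\eta$.
\item If $w$ is also a $p$-Poincar\'e weight for $\Omega$, then there is $p_0=p_0(p,D_w,\CA)\in(1,p)$ such that the pointwise $(q,w\delta^\beta)$-Hardy inequality holds in $\Omega$ whenever
\[
p_0\le q<\infty\qquad\text{and}\qquad q-\beta>p-\eta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta=p\eps$, with $\eps$ and $K$ as in \eqref{e.parameters}. The lower bound for $\eta$ follows from \eqref{e.parameters} and $\CH\ge1$. Let $c$ be given by Theorem~\ref{t.john}. Fix $x\in\Omega$ and write $R=\delta(x)$.

\step{Step 1: Proof of (a).}
Let $Z$ be a $c$-barrier for $x$ and put $\Sigma=\sum_{z\in Z}w(B_z)\delta(z)^{\eta-p}$. We may assume that $\Sigma<\infty$. If $x\in\frac12B_z$ for some $z\in Z$, then by \eqref{e.neighbours} the corresponding term alone is comparable to $w(B_x)R^{\eta-p}$. So assume that $d(x,z)\ge\delta(z)/4$ for all $z\in Z$. Define
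\[
g=\sup_{z\in Z}\delta(z)^{\eps-1}\one_{\frac14B_z},
\]
with $g=0$ if $Z$ is empty. In $\frac14B_z$ we have $\delta\le\frac98\delta(z)$. Hence $g\le\frac98\delta^{\eps-1}$ and $g\in\cG$. If $z\in Z$ and $y\in\frac14B_z$, then
\[
d(x,y)\ge\frac{\delta(z)}8\ge\frac{\delta(y)}9\ge\frac{R-d(x,y)}9.
\]
Thus $g=0$ in $B(x,R/10)$. Since $w(B_x)\le D_w^3w(B(x,R/10))$ and $\int_\Omega g^p\,dw\le\Sigma$, we obtain
\[
\bigl(\cN_{p,w,K}g(x)\bigr)^p\le D_w^3\,\Sigma/w(B_x).
\]

Every $c$-John path $\gamma$ from $x$ meets $\frac18B_z$ for some $z\in Z$, and it starts outside $\frac14B_z$. It therefore has length at least $\delta(z)/16$ in $\frac14B_z$, which gives $\int_\gamma g\,\delta^{-\eps}\,ds\ge1/18$. By Theorem~\ref{t.john}, we have $1\le360\,\CH\tau R^{1-\eps}$ for every $\tau>\cN_{p,w,K}g(x)$. Consequently
\[
\Sigma\ge D_w^{-3}(360\,\CH)^{-p}\,w(B_x)R^{\eta-p}.
\]

\step{Step 2: Proof of (b).}
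Let $\beta\le\eta$, and let $g$ be a bounded upper gradient of $u\in\Lip_0(\Omega)$. Then $F=g\delta^{\beta/p}\in\cG$. By \eqref{e.shift} we may assume that $\cN_{p,w,K}F(x)<\infty$. Take $\tau>\cN_{p,w,K}F(x)$, and let $\gamma$ be the path given by Theorem~\ref{t.john} for $F$. Along $\gamma$ the function $u$ tends to zero, and $\delta\le cR$. Since $\eps-\beta/p\ge0$,
\[
|u(x)|\le\int_\gamma g\,ds\le(cR)^{\eps-\beta/p}\int_\gamma F\delta^{-\eps}\,ds\le C\tau R^{1-\beta/p}.
\]
Let $\tau$ decrease to $\cN_{p,w,K}F(x)$ and use \eqref{e.shift}.

\step{Step 3: Proof of (c).}
Let $p_0$ be the exponent given by Theorem~\ref{t.KZ}. For $q\ge p_0$, the weight $w_\beta$ is a Whitney doubling $q$-Poincar\'e weight. It satisfies $(V_{p-\eta+\beta})$ by (a) and \eqref{e.Vshift}. If $q>p-\eta+\beta$, Lemma~\ref{l.sufficient} applies.
\end{proof}

The full range of admissible parameters can now be identified.

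\begin{theorem}\label{t.char}
Let $1<p<\infty$ and $\beta\in\R$, and let $w$ be a Whitney doubling $p$-Poincar\'e weight for $\Omega$. The pointwise $(p,w\delta^\beta)$-Hardy inequality holds in $\Omega$ if and only if $p-\beta>t_*(\Omega,w)$. If $X$ is complete and $w=1$, this is the case if and only if \eqref{e.content} holds for some $t<p-\beta$, $c\ge1$ and $b>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.main}(a) and Lemma~\ref{l.sufficient}, the inequality holds if and only if $w_\beta$ satisfies $(V_t)$ for some $t<p$. Now use \eqref{e.Vshift} and Lemma~\ref{l.content}.
\end{proof}

The next two remarks concern the sharpness of Theorem~\ref{t.main}. In both, $X=\R$ with Lebesgue measure and $\Omega=(0,\infty)$. Here H\"older's inequality and \eqref{e.large} give
\begin{equation}\label{e.line}
|u(x)|\le\int_0^xg\,dy\le\biggl(\int_0^xw^{1-p'}\,dy\biggr)^{1/p'}w(B_x)^{1/p}\,\cN_{p,w,2}g(x).
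\end{equation}

\begin{remark}
The order $\CH^{-p'}$, which is also implicit in the proof of \cite[Theorem 6.1]{ELV}, cannot be improved. Let $w(x)=x^{p-1-\sigma}$ with $0<\sigma\le p-1$. The Whitney doubling and Poincar\'e constants are bounded independently of $\sigma$, and by \eqref{e.line} we can take $\CH=C(p)\sigma^{-1/p'}$. Every singleton $\{z\}$ with $0<z<x$ is a barrier for $x$, so $(V_t)$ forces $t\ge p-\sigma$. By Theorem~\ref{t.char}, the pointwise $(q,w\delta^\beta)$-Hardy inequality, $q>1$, fails when $q-\beta\le p-\sigma$. Hence each of (a)--(c) requires $\eta\le\sigma=C(p)^{p'}\CH^{-p'}$.
\end{remark}

\begin{remark}
In (c) it is not enough that $w$ is an $s$-Poincar\'e weight for every $s>p$. Let
\[
w(x)=\varphi(\min\{|x-1|,1\}),\qquad\varphi(r)=\bigl(r\log^2(e^2/r)\bigr)^{p-1},\qquad\varphi(0)=0.
\]
On $(0,1]$ the function $\varphi$ increases and $\varphi(r)/r^{p-1}$ decreases. It follows that $w$ belongs to the Muckenhoupt class $A_s(\R)$ for every $s>p$. So $w$ is doubling, and by H\"older's inequality it is an $s$-Poincar\'e weight. Since $w$ is bounded and $\int_0^xw^{1-p'}\,dy\le Cx$, the pointwise $(p,w)$-Hardy inequality holds by \eqref{e.line}.

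Now let $1<q<p$. Put $g_m=\min\{w^{1-q'},m\}\one_{(1,2)}$ and $u_m(x)=\int_0^xg_m\,dy$. Then $u_m(4)\to\infty$, because $w^{1-q'}$ is not integrable over $(1,2)$. On the other hand $g_m^qw\le g_m$, so \eqref{e.large} gives $\cN_{q,w,\kappa}g_m(4)\le Cu_m(4)^{1/q}$ for every $\kappa$. Thus the pointwise $(q,w)$-Hardy inequality fails.
\end{remark}

\section{Applications}\label{s.applications}\label{s.appl}

The improvement in the weight is enough to pass to integral Hardy inequalities. The case $\beta=0$ of the next theorem removes the Poincar\'e assumption from \cite[Theorem 8.2]{ELV}. We use Maz'ya's truncation method \cite{Ma} and a summation over layers in the manner of Wannebo \cite{Wa}; compare \cite{KLT} for $w=1$.

\begin{theorem}\label{t.integral}
Let $1<p<\infty$, let $w$ be a Whitney doubling weight for $\Omega$, and assume that the pointwise $(p,w)$-Hardy inequality holds in $\Omega$. Let $\eta$ be as in Theorem~\ref{t.main} and let $\beta<\eta$. Then
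\[
\int_\Omega|u|^p\delta^{\beta-p}\,dw\le C\int_\Omega g^p\delta^\beta\,dw
\]
for every $u\in\Lip_0(\Omega)$ and every bounded upper gradient $g$ of $u$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.main}(b), the pointwise $(p,w_\eta)$-Hardy inequality holds with some dilation constant $K>1$. For $m\in\Z$, the function $\min\{\max\{|u|,2^m\},2^{m+1}\}-2^m$ belongs to $\Lip_0(\Omega)$ and has the upper gradient $g_m=g\one_{\{2^m<|u|<2^{m+1}\}}$. Let $\rho>0$ and $\Omega_\rho=\{0<\delta<4K\rho\}$. If $y\in A_\rho$ and $|u(y)|\ge2^{m+1}$, then
\[
2^m\le C\rho\,\cN_{p,w_\eta,K}(g_m\one_{\Omega_\rho})(y).
\]
Lemma~\ref{l.layer} gives
\[
2^{mp}\,w_\eta\bigl(A_\rho\cap\{|u|\ge2^{m+1}\}\bigr)\le C\rho^p\int_{\Omega_\rho}g_m^p\,dw_\eta.
\]
Summing over $m$, we obtain $\int_{A_\rho}|u|^p\,dw_\eta\le C\rho^p\int_{\Omega_\rho}g^p\,dw_\eta$. Multiply this by $\rho^{\beta-\eta-p}$ and sum over $\rho=2^j$, $j\in\Z$. The claim follows, since the sum of $\rho^{\beta-\eta}$ over the dyadic numbers $\rho>\delta(y)/(4K)$ is at most $C\delta(y)^{\beta-\eta}$.
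\end{proof}

Finally, let $X=\R^n$ with Lebesgue measure. We write $\cM_RF(x)$ for the supremum of the averages of $F$ over $B(x,r)$, $0<r<R$, where functions on $\Omega$ are extended by zero. The content $\cH^s_\infty(E)$ is the infimum of $\sum_ir_i^s$ over the covers of $E$ by balls of radii $r_i$.

In the following theorem, the implication from (iii) to (ii) is due to Koskela and Lehrb\"ack \cite{KL}. The implication from (i) to (ii) follows from \cite{ELV} when $\beta\ge0$, and the implication from (ii) to (iii) follows from \cite{Az,L09} when $\beta<p-1$.

\begin{theorem}\label{t.euclid}
Let $\Omega\subsetneq\R^n$ be open, $1<p<\infty$ and $\beta\in\R$. The following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is $C>0$ such that, for all $u\in C_0^\infty(\Omega)$ and $x\in\Omega$,
\[
|u(x)|\le C\delta(x)^{1-\beta/p}\bigl(\cM_{2\delta(x)}(|\nabla u|^p\delta^\beta)(x)\bigr)^{1/p}.
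\]
\item There are $1<q<p$ and $C>0$ such that, for all $u\in\Lip_0(\Omega)$ and $x\in\Omega$,
\[
|u(x)|\le C\delta(x)^{1-\beta/p}\bigl(\cM_{2\delta(x)}(|\nabla u|^q\delta^{\beta q/p})(x)\bigr)^{1/q}.
\]
\item There are $s\ge0$ with $s>n-p+\beta$, and constants $c\ge1$ and $b>0$, such that
\[
\cH^s_\infty(v_x(c))\ge b\,\delta(x)^s\qquad\text{for all }x\in\Omega.
\]
\end{enumerate}
They imply that $\int_\Omega|u|^p\delta^{\beta-p}\,dx\le C\int_\Omega|\nabla u|^p\delta^\beta\,dx$ for all $u\in\Lip_0(\Omega)$.
\end{theorem}

\begin{proof}
We use two facts from \cite[Lemma 8.3]{ELV} and its proof. First, the weight $1$ is a $1$-Poincar\'e weight for $\Omega$, and hence so is every power of $\delta$. Second, a Lipschitz function $u$ has a bounded upper gradient equal to $|\nabla u|$ almost everywhere, and $|\nabla u|\le g$ almost everywhere for each bounded upper gradient $g$. We also have, for $\alpha\in\R$,
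\begin{equation}\label{e.compare}
\bigl(\cN_{q,\delta^\alpha,\kappa}g(x)\bigr)^q\simeq\delta(x)^{-\alpha}\cM_{\kappa\delta(x)}(g^q\delta^\alpha)(x).
\end{equation}
If $s\ge0$, a cover that contains a ball of radius greater than $\delta(x)$ has $\sum_ir_i^s\ge\delta(x)^s$. By Lemma~\ref{l.content}, the content bound in (iii) is therefore equivalent to $(V_{n-s})$ for the weight $1$. For $s=0$ this bound always holds, since the segment from $x$ to a nearest boundary point is a $1$-John path. It follows that (iii) is equivalent to $t_*(\Omega,1)<p-\beta$.

H\"older's inequality shows that (ii) implies (i).

\step{Step 1: (i) implies (iii) and the integral inequality.}
Let $u\in\Lip_0(\Omega)$, $x\in\Omega$, $R=\delta(x)$ and $\tau>0$. Put $v=\psi\max\{|u|-\tau,0\}$, where $\psi\in C_0^\infty(\R^n)$ equals one in $B(x,3R)$. Then $v$ is Lipschitz with compact support in $\Omega$, and $|\nabla v|\le|\nabla u|$ almost everywhere in $B(x,3R)$. Let $F=|\nabla v|^p\delta^\beta$ and let $\phi_\sigma$ be a standard mollifier. For small $\sigma<R$ we have $v*\phi_\sigma\in C_0^\infty(\Omega)$, and Jensen's inequality gives
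\[
|\nabla(v*\phi_\sigma)|^p\delta^\beta\le2^{|\beta|}F*\phi_\sigma.
\]
The average of $F*\phi_\sigma$ over $B(x,r)$ is at most $C(n)$ times the average of $F$ over $B(x,r+\sigma)$. Apply (i) to $v*\phi_\sigma$, and let first $\sigma\to0$ and then $\tau\to0$. We obtain the inequality in (i) for $u$, with $\cM_{3R}$ in place of $\cM_{2R}$. By \eqref{e.compare}, the pointwise $(p,\delta^\beta)$-Hardy inequality holds in $\Omega$. Theorem~\ref{t.char} gives (iii), and Theorem~\ref{t.integral} gives the integral inequality.

\step{Step 2: (iii) implies (ii).}
Choose $1<q<p$ such that $q-\beta q/p>n-s$, and let $w=\delta^{\beta q/p}$. By \eqref{e.Vshift}, Lemma~\ref{l.sufficient} applies to $w$ and $q$. Only the dilation constant $2$ needs an argument, for which we use the notation in the proof of that lemma.

Let $x'$ be the point with $\delta(x')=R/(4c)$ on the segment from $x$ to a nearest boundary point. Then $B(x',2c\delta(x'))\subset B(x,3R/2)$. For $z\in[x,x']$ we have $B_z\subset B(x,R)$ and $w(B_z)\simeq w(B_x)$. Apply \eqref{e.telescope} at $x$, then \eqref{e.link} a bounded number of times along $[x,x']$, and finally \eqref{e.average} at $x'$. This gives $|u(x)|\le CR\,\cN_{q,w,2}g(x)$. Taking $g=|\nabla u|$ almost everywhere and using \eqref{e.compare}, we obtain (ii).
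\end{proof}

In particular, for every open set $\Omega\subsetneq\R^n$, the pairs $(p,\beta)$ for which (i) holds form the open region $\{p>1,\ p-\beta>t_*(\Omega,1)\}$.

\end{document}
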